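\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}{Question}
\newenvironment{proofofclaim}{\begin{proof}[Proof of the claim]}{\end{proof}}

\DeclareMathOperator{\sco}{{\sf sCop}}
\DeclareMathOperator{\sdi}{{\sf sDiv}}
\newcommand{\Z}{\mathbb{Z}}
\let\le\leqslant
\let\ge\geqslant

\title{Groups with finite strong cop number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The strong cop number, introduced by Lee, Mart\'inez-Pedroza, and Rodr\'iguez-Quinche, is a quasi-isometry invariant of finitely generated groups defined by a pursuit game on their Cayley graphs. It equals 1 precisely for hyperbolic groups, and it has been asked whether it is infinite for all other groups. We prove that a group $\Gamma$ in which finitely many cops win shares three basic features of hyperbolic groups.
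\begin{itemize}
\item Every amenable subgroup of $\Gamma$ is virtually cyclic or locally finite.
\item The elements of infinite order of $\Gamma$ are uniformly undistorted, and all of them are Morse.
\item If $\Gamma$ is infinite, then each of its asymptotic cones has a cut point.
\end{itemize}
In particular, the strong cop number is infinite for every group containing $\Z^2$ or a Baumslag--Solitar group, however distorted this subgroup may be. It is 1 or $\infty$ for all amenable groups, for all groups satisfying a law, and in every class of groups where Baumslag--Solitar subgroups are the only obstruction to hyperbolicity. The same dichotomy holds for amenable vertex-transitive graphs.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We study the strong version of the coarse Cops and robber game of Lee, Mart\'inez-Pedroza, and Rodr\'iguez-Quinche \cite{LMR23}. A team of cops chases a robber in a connected graph $G$. The cops first announce their speed, and the robber then announces his. The cops next fix the distance from which they can capture him, and finally the robber names a ball. The cops win if they capture the robber or eventually keep him out of this ball. The least number of cops who can do so is the \emph{strong cop number} $\sco(G)$. It is invariant under quasi-isometry \cite{LMR23}, so it defines an invariant $\sco(\Gamma)$ of finitely generated groups.

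One cop wins in every hyperbolic graph \cite{LMR23}. The converse was proved by Esperet, Gahlawat, and Giocanti \cite{EGG26}, and independently by Appenzeller and Klinge \cite{AK25}. The main question raised in these three papers is whether additional cops are of any use in a group.

\begin{question}[{\cite[Question K]{LMR23}}]\label{q:main}
Is the strong cop number of a finitely generated group always equal to $1$ or $\infty$?
\end{question}

For the weak version of the game, the analogous question has a positive answer. This was shown in \cite{EGG26} for finitely presented groups, and by Lehner \cite{Leh25} in general. Much less is known about the strong version. We have $\sco(\Z^2)=\infty$ \cite{AK25,EGG26}, and the strong cop number is monotone under quasi-isometric embeddings \cite{EGG26}. The value $\infty$ was also obtained in \cite{AK25} for non-hyperbolic CAT(0) groups, lamplighter groups with finite lamps, solvable Baumslag--Solitar groups other than $\Z$, squares of infinite groups, and branch groups. These proofs rely on an undistorted grid or on the explicit geometry of the group.

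Here we start from the other end. We assume only that finitely many cops win, and we derive from this several of the classical consequences of hyperbolicity.

\subsection*{Amenable subgroups}
The strong cop number is not monotone under taking subgroups, as hyperbolic groups can have finitely generated subgroups that are not hyperbolic. It is not monotone under coarse embeddings either: $\Z^2$ coarsely embeds in hyperbolic 3-space, where one cop wins. Our first result shows that amenable subgroups are nevertheless always detected by the game.

\begin{theorem}\label{thm:amenable}
Let $\Gamma$ be a finitely generated group with $\sco(\Gamma)<\infty$. Then every amenable subgroup of $\Gamma$ is virtually cyclic or locally finite.
\end{theorem}

Thus a group containing $\Z^2$ has infinite strong cop number, with no assumption on how $\Z^2$ is embedded. A simple example is the Heisenberg group, in which every subgroup isomorphic to $\Z^2$ is distorted. Taking the subgroup to be $\Gamma$ itself answers Question~\ref{q:main} for amenable groups. Question~L of \cite{LMR23} asks for the same dichotomy in vertex-transitive graphs, and we settle its amenable case as well.

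\begin{theorem}\label{thm:transitive}
Let $G$ be a connected, locally finite, amenable vertex-transitive graph. If $G$ is finite or quasi-isometric to $\Z$, then $\sco(G)=1$. Otherwise $\sco(G)=\infty$.
\end{theorem}

\subsection*{Elements of infinite order}
An element $g$ of a finitely generated group is \emph{Morse} if its powers form a quasi-geodesic that satisfies the conclusion of the Morse lemma. In a hyperbolic group every element of infinite order is Morse, and the translation lengths of these elements are bounded away from 0. Our main result is that both properties persist for any finite number of cops. We write $|g|$ for the word length of $g$.

\begin{theorem}\label{thm:morse}
Let $\Gamma$ be a finitely generated group with $\sco(\Gamma)<\infty$. There is $\tau>0$ such that every element $g\in\Gamma$ of infinite order satisfies $|g^n|\ge\tau|n|$ for all $n\in\Z$. Moreover, every such element is Morse.
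\end{theorem}

The robber strategies of \cite{AK25,EGG26} take place at a single scale. To prove Theorem~\ref{thm:morse} we need a different kind of strategy, because the failure of the Morse property may be visible only along a very sparse sequence of scales, and at each of them the robber may see nothing more than a ladder. Against $k$ cops, our robber uses $k$ of these scales at once.

\subsection*{Asymptotic cones}
The same strategy gives a restriction that applies to torsion groups too.

\begin{theorem}\label{thm:cones}
Let $G$ be an infinite, connected, locally finite, vertex-transitive graph with $\sco(G)<\infty$. Then every asymptotic cone of $G$ has a cut point.
\end{theorem}

\subsection*{The dichotomy}
These theorems have the following consequence. We count $\Z^2$ among the Baumslag--Solitar groups $BS(m,n)=\langle a,t\mid ta^mt^{-1}=a^n\rangle$, where $m,n\ne0$.

\begin{corollary}\label{cor:dichotomy}
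Every finitely generated group with a Baumslag--Solitar subgroup has infinite strong cop number. Moreover, $\sco(\Gamma)\in\{1,\infty\}$ whenever $\Gamma$ is finitely generated and
\begin{enumerate}
\item $\Gamma$ is amenable, or
\item $\Gamma$ satisfies a non-trivial law, or
\item $\Gamma$ belongs to a class of groups whose non-hyperbolic members all contain a Baumslag--Solitar subgroup.
\end{enumerate}
\end{corollary}

The second item covers the free Burnside groups. The third covers fundamental groups of closed 3-manifolds (by geometrization), and ascending HNN extensions of finitely generated free groups \cite{Mut21}. It also covers all one-relator groups, by the recently announced proof of Gersten's conjecture \cite{OAI26}. We do not answer Question~\ref{q:main} for all groups. What remains is discussed in Section~\ref{sec:conclusion}.

\subsection*{Organization of the paper}
Section~\ref{sec:prel} recalls the game and fixes our conventions. In Section~\ref{sec:amenable} we bound the growth of amenable groups acting on a graph of finite strong cop number, and prove Theorem~\ref{thm:transitive}. Section~\ref{sec:detours} contains the strategy at several scales and the proof of Theorem~\ref{thm:cones}. The two tools are combined in Section~\ref{sec:morse} to prove Theorem~\ref{thm:morse}. In Section~\ref{sec:conclusion} we deduce Theorem~\ref{thm:amenable} and Corollary~\ref{cor:dichotomy}, and close with some questions.

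\subsection*{Related work}
Grouping many stages into one run, during which the cops barely move, is an idea from \cite{AK25,EGG26}. The strategies of Section~\ref{sec:amenable} are related to the minimum degree bound of Aigner and Fromme \cite{AF84}, and to the dismantling orders studied for one cop by Chalopin, Chepoi, Papasoglu, and Pecatte \cite{CCPP14}. A recursive strategy for a fast robber in finite grids was given by Fomin, Golovach, Kratochv\'il, Nisse, and Suchan \cite{FGKNS10}. The link between detours, cut points, and Morse geodesics is due to Dru\c{t}u, Mozes, and Sapir \cite{DMS10}. Lemma~\ref{lem:far} below adapts the usual proof of the Morse lemma.

\section{Preliminaries}\label{sec:prel}

\subsection{Graphs and groups}
All graphs are connected, and $d$ denotes the graph distance. \emph{Within $t$} means at distance at most $t$. Paths are allowed to repeat vertices. A path is a \emph{$\lambda$-quasi-geodesic} if every subpath whose ends are at distance $D$ has length at most $\lambda D+\lambda$.

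Let a group $A$ act on a graph $G$ by automorphisms. For a vertex $x$ and a real $r\ge0$, let
\[
v_x(r)=\bigl|\{a\in A: d(x,ax)\le r\}\bigr|.
\]
The action is \emph{uniformly proper} if $V(r)=\sup_x v_x(r)$ is finite for every $r$. The action of a finitely generated group on its Cayley graph is uniformly proper, and so is its restriction to any subgroup. We often use the following remark: if $d(c,ax)\le t$ and $d(c,a'x)\le t$, then $d(x,a^{-1}a'x)\le 2t$. Hence, for all vertices $c$ and $x$,
\begin{equation}\label{eq:ball}
\bigl|\{a\in A: d(c,ax)\le t\}\bigr|\le v_x(2t).
\end{equation}

An automorphism $g$ of $G$ is \emph{undistorted} if, for a vertex $x$ and some $\tau>0$, we have $d(x,g^nx)\ge\tau|n|$ for all $n\in\Z$. It is \emph{Morse} if in addition, for every $\lambda$, the $\lambda$-quasi-geodesics with both ends in the orbit $\langle g\rangle x$ stay within a bounded distance of this orbit. It is standard that restricting to quasi-geodesics that are paths does not change this notion \cite[III.H.1.11]{BH99}.

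A group $A$ is \emph{amenable} if for every finite $S\subseteq A$ and every $\varepsilon>0$, some non-empty finite $F\subseteq A$ satisfies $|Fs\cap F|\ge(1-\varepsilon)|F|$ for all $s\in S$. A graph of bounded degree is \emph{amenable} if it has non-empty finite vertex sets $F$ with $|\partial F|/|F|$ arbitrarily small. We use amenability through the following familiar fact.

\begin{lemma}\label{lem:core}
Consider a symmetric relation on a non-empty finite set $F$, with at least $\beta|F|$ related ordered pairs. Then there is a non-empty set $\Phi\subseteq F$ in which every element is related to at least $\beta/2$ elements of $\Phi$.
\end{lemma}

\begin{proof}
Let $\Phi$ be a minimal non-empty subset of $F$ containing at least $\beta|\Phi|$ related pairs. If some element were related to fewer than $\beta/2$ elements of $\Phi$, then deleting it would leave more than $\beta(|\Phi|-1)$ pairs. This contradicts minimality.
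\end{proof}

\subsection{Cops and robber}
The game depends on the number $k$ of cops, their speed $s_c$ and reach $\rho$, the speed $s_r$ of the robber, and a ball of radius $R$ around a fixed vertex. The cops choose their starting vertices, and then the robber chooses his. In each \emph{stage}, every cop first moves a distance at most $s_c$. If some cop is now within $\rho$ of the robber, he is captured. Otherwise he moves along a path of length at most $s_r$, none of whose vertices is within $\rho$ of a cop. The cops win if the robber is captured, or if he ends only finitely many stages in the ball. Then $\sco(G)$ is the least $k$ such that
\[
\exists s_c\ \forall s_r\ \exists\rho\ \forall R:\quad\text{the $k$ cops have a winning strategy,}
\]
and $\sco(G)=\infty$ if there is no such $k$.

We say that the robber \emph{survives} if he has a strategy to stay in some fixed bounded set without ever being captured. In that case he wins when $R$ is large. A robber who survives also survives against fewer cops or a smaller reach. This gives the only consequence of $\sco(G)\le k$ that we will use.

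\begin{lemma}\label{lem:game}
If $\sco(G)\le k$, then there is a speed $s_c$ with the following property. For every integer $\psi\ge1$ there is $\rho(\psi)\ge\psi s_c$ such that, for every integer $\rho\ge\rho(\psi)$, a robber of speed $\psi s_c$ does not survive against $k$ cops of speed $s_c$ and reach $\rho$. \qed
\end{lemma}

\emph{Throughout Sections~\ref{sec:amenable}--\ref{sec:morse}, we fix a connected graph $G$ with $\sco(G)\le k$, together with $s_c$ and $\rho(\cdot)$ as in Lemma~\ref{lem:game}.}

A \emph{turn} is a moment at which the cops have just moved. Let $s_r=\psi s_c$ and $L\ge s_r$. In a \emph{run of cost $L$}, the robber chooses at a turn a path of length at most $L$ and follows it at full speed. The run ends at the first turn after his arrival. The cops move at most $\lceil L/s_r\rceil\le 2L/s_r$ times during the run, and so
\begin{equation}\label{eq:run}
\text{during a run of cost $L$, each cop travels a distance at most $2L/\psi$.}
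\end{equation}
In particular, the robber is not captured during the run if the path is initially at distance more than $\rho+2L/\psi$ from all the cops.

\section{Amenable groups}\label{sec:amenable}

Set $C=1100k$. The next proposition says that an orbit of an amenable group can grow much faster than linearly only if some nearby vertex is moved very little by many group elements.

\begin{proposition}\label{prop:count}
For every integer $M\ge1$ there is $r_{\min}(M)\ge1$ with the following property. Let an amenable group $A$ act uniformly properly on $G$, let $x$ be a vertex, and let $r\ge r_{\min}(M)$. Then there is a vertex $y$ within $Mr$ of $x$ such that
\[
v_x(Mr)\le CM\,v_y(r).
\]
\end{proposition}

\begin{proof}
Let $\psi=32M$, $r_{\min}(M)=8\rho(\psi)+16$, and $\rho=\lfloor r/8\rfloor$. Then $\rho\ge\rho(\psi)$ and $8\rho\le r\le16\rho$. Let
\[
S=\{s\in A: d(x,sx)\le Mr\}.
\]
This is a finite symmetric set. For each $s\in S$, fix a geodesic $\gamma_s$ from $x$ to $sx$. Let $w$ be the maximum of $v_y(r)$ over the vertices $y$ of these geodesics. We assume that $|S|>CMw$, and show that the robber survives. This will contradict Lemma~\ref{lem:game}.

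By amenability, some non-empty finite set $F\subseteq A$ contains at least $|S||F|/2$ pairs $(a,b)$ with $a^{-1}b\in S$. Lemma~\ref{lem:core} gives a non-empty finite set $\Phi\subseteq A$ such that
\[
|aS\cap\Phi|\ge|S|/4\quad\text{for every $a\in\Phi$.}
\]

A \emph{move} is a pair $(a,s)\in A\times S$. It stands for the path $a\gamma_s$ from $ax$ to $asx$. Given the positions of the cops, the move is \emph{$t$-blocked} if this path comes within $t$ of a cop. An element $a\in A$ is \emph{$t$-exposed} if more than $|S|/8$ of the moves $(a,s)$ are $t$-blocked.

\begin{claim}\label{cl:exposed}
Wherever the cops are, fewer than $|S|/8$ elements of $A$ are $3\rho$-exposed.
\end{claim}

\begin{proofofclaim}
Fix $s\in S$, and mark the vertices of $\gamma_s$ whose distance from $x$ is a multiple of $\rho$. There are at most $Mr/\rho+1\le17M$ of them. If $(a,s)$ is $3\rho$-blocked, then $d(c,ay)\le4\rho$ for some cop $c$ and some marked vertex $y$. By \eqref{eq:ball}, for given $c$ and $y$ this holds for at most $v_y(8\rho)\le w$ elements $a$. So at most $17kMw|S|$ moves are $3\rho$-blocked in total. Hence at most $136kMw<|S|/8$ elements are $3\rho$-exposed.
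\end{proofofclaim}

The robber maintains the following invariant: at the start of each run he is at a vertex $ax$, where $a\in\Phi$ is not $2\rho$-exposed. Since $|\Phi|\ge|S|/4$, he can initially choose $a\in\Phi$ that is not $3\rho$-exposed. The invariant then holds after the first move of the cops, because $s_c\le\rho$. In particular he is not captured at that time.

Assume that the invariant holds. At least $|S|/4$ elements $s\in S$ satisfy $as\in\Phi$. For at most $|S|/8$ of them, the move $(a,s)$ is $2\rho$-blocked. By Claim~\ref{cl:exposed}, for fewer than $|S|/8$ of them, $as$ is $3\rho$-exposed. The robber picks one of the remaining elements $s$, and follows $a\gamma_s$ in a run of cost $16M\rho$. By \eqref{eq:run}, each cop travels at most $\rho$ in the meantime. So the robber is not captured, and $as$ is not $2\rho$-exposed at the end of the run.

The robber only uses the finitely many paths $a\gamma_s$ with $a\in\Phi$ and $s\in S$, so he survives.
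\end{proof}

\begin{theorem}\label{thm:fgamenable}
Every finitely generated amenable group that acts uniformly properly on $G$ is virtually cyclic.
\end{theorem}

\begin{proof}
Let $A$ be such a group. Proposition~\ref{prop:count} with $M=C^2$ gives $V(C^2r)\le C^3V(r)$ for all large $r$, so $V(r)=O(r^{3/2})$. Fix a vertex $x$, and let $L$ be the largest distance by which a generator of $A$ moves $x$. The ball of radius $n$ in $A$ has at most $V(Ln)=O(n^{3/2})$ elements. By Gromov's theorem \cite{Gro81} and the formula for the growth of nilpotent groups \cite{Bas72}, a group of subquadratic growth is virtually cyclic.
\end{proof}

Uniformity cannot be dropped here. Indeed, $\Z^2$ acts freely on its combinatorial horoball, which is a locally finite hyperbolic graph.

\begin{proof}[Proof of Theorem~\ref{thm:transitive}]
Finite graphs and graphs quasi-isometric to $\Z$ are hyperbolic, so one cop wins in them. Conversely, assume that $\sco(G)\le k$, and let $b(r)$ be the number of vertices in a ball of radius $r$. We claim that
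\begin{equation}\label{eq:poly}
b(12\rho)\le4k\,b(11\rho)\quad\text{for every integer $\rho\ge\rho(24)$.}
\end{equation}
Suppose that this fails for some $\rho$. As $G$ is amenable and has bounded degree, there is a non-empty finite set $F$ that contains the ball of radius $12\rho$ around at least half of its vertices. By Lemma~\ref{lem:core}, there is a non-empty finite set $\Phi$ in which every vertex is within $12\rho$ of at least $b(12\rho)/4>k\,b(11\rho)$ vertices of $\Phi$. So for every $x\in\Phi$ and every position of the cops, some $y\in\Phi$ is within $12\rho$ of $x$ and at distance more than $11\rho$ from all the cops. The robber starts at such a vertex.

Suppose that at some turn he is at $x\in\Phi$, at distance more than $10\rho$ from all the cops. He chooses $y$ as above and runs to it along a geodesic. For every cop $c$ and every vertex $z$ of this geodesic,
\[
2d(c,z)\ge d(c,x)+d(c,y)-d(x,y)>9\rho.
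\]
With $\psi=24$, each cop travels at most $\rho$ during the run. So the robber is not captured, and he ends at distance more than $10\rho$ from the cops. Hence he survives, and this contradiction proves \eqref{eq:poly}.

It follows from \eqref{eq:poly} that $G$ has polynomial growth. By a theorem of Trofimov \cite{Tro85}, $G$ is then quasi-isometric to a finitely generated virtually nilpotent group. This group has finite strong cop number, so it is virtually cyclic by Theorem~\ref{thm:fgamenable}.
\end{proof}

\section{Lines and detours}\label{sec:detours}

A \emph{line} is a map $\ell\colon\Z\to V(G)$ such that $d(\ell(t),\ell(t+1))\le1$ for all $t$. Let $K\ge1$ be an integer.
\begin{itemize}
\item The line is \emph{$K$-straight on $[a,b]$} if, for every $R\in[a,b]$ and all $t,t'\in\Z$, the inequality $d(\ell(t),\ell(t'))\le R$ implies $|t-t'|\le KR$.
\item An integer $n\ge1$ is a \emph{$K$-detour scale} of $\ell$ if, for every $t\in\Z$, there is a path of length at most $Kn$ from $\ell(t-n)$ to $\ell(t+n)$ that stays at distance at least $n/K$ from $\ell(t)$.
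\end{itemize}
Both conditions become weaker when $K$ increases.

\subsection{Overtaking the cops}
A single detour scale lets the robber overtake cops who stand close together. To prevent this, the cops must detach one of their number, who is then too far away to help at the smaller scales. The next proposition makes this precise.

\begin{proposition}\label{prop:pass}
For every integer $K\ge1$ there is an integer $\Lambda=\Lambda(K)$ with the following property. Let $n_0,\dots,n_k$ be integers such that $n_0\ge\Lambda$ and $n_m\ge\Lambda n_{m-1}$ for $1\le m\le k$. Then no line that is $K$-straight on $[n_0,n_k]$ has all of $n_1,\dots,n_k$ as $K$-detour scales.
\end{proposition}

\begin{proof}
Let $\psi=2000\cdot7^kK^3$, and choose $\Lambda\ge\max(10^4K^3,\rho(\psi))$. Suppose that $\ell$ is such a line. We show that the robber survives against cops of reach $n_0$. Set
\[
d_m=\frac{n_m}{10K}\qquad\text{and}\qquad e_m=\frac{d_m}{100K}.
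\]
For $m\ge1$ we have $10Kn_{m-1}\le e_m$. By \eqref{eq:run}, each cop travels at most $e_m$ during a sequence of runs of total cost at most $7^mKn_m$.

An integer $i$ is \emph{$m$-safe} at a given turn if, for each $j\in\{1,\dots,m\}$, fewer than $j$ cops are within $d_j$ of $\ell(i)$.

\begin{claim}\label{cl:step}
Let $0\le m\le k$ and $\sigma\in\{1,-1\}$. Suppose that at some turn the robber is at $\ell(i)$, that $i$ is $m$-safe, and that at most $m$ cops are within $10Kn_m$ of $\ell(i)$. Then, by runs of total cost at most $7^mKn_m$ and without being captured, he can reach a vertex $\ell(i')$ such that $n_m/2\le\sigma(i'-i)\le3n_m$ and $i'$ is $m$-safe when the last run ends.
\end{claim}

\begin{proofofclaim}
We use induction on $m$, and assume by symmetry that $\sigma=1$. If $m=0$, then no cop is within $10Kn_0$ of $\ell(i)$, and the robber runs along the line to $\ell(i+n_0)$.

Let $m\ge1$. We call the current positions of the cops their \emph{initial positions}. As long as the robber respects the bound on the cost, each cop stays within $e_m$ of his initial position. An integer $t$ is \emph{clear} if fewer than $m$ cops have their initial position within $2e_m$ of $\ell(t)$. In that case, at most $m-1$ cops are within $10Kn_{m-1}$ of $\ell(t)$ at any time during the manoeuvre.

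Suppose that $|t^*-i|\le2n_m$, and that all integers between $i$ and $t^*$ are clear. Then the robber can \emph{walk to $t^*$}: he applies the claim for $m-1$ repeatedly in the direction of $t^*$, until he reaches or passes $t^*$. He overshoots by at most $3n_{m-1}\le e_m$, and he ends at an $(m-1)$-safe integer. Each application advances him by at least $n_{m-1}/2$, and he advances by at most $3n_m$ in total. So the walk costs at most $6\cdot7^{m-1}Kn_m$. This leaves room for one more run, of cost $Kn_m$. We distinguish two cases.

\smallskip
\emph{Case 1: for no $t\in[i,i+n_m]$ are there $m$ cops initially within $2d_m$ of $\ell(t)$.}
All integers of this interval are clear. The robber walks to $i+\lceil n_m/2\rceil$, and ends at some $i'$ in the interval. Fewer than $m$ cops are then within $d_m$ of $\ell(i')$, so $i'$ is $m$-safe.

\smallskip
\emph{Case 2: for some $t\in[i,i+n_m]$, there are $m$ cops initially within $2d_m$ of $\ell(t)$.}
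Call these $m$ cops the \emph{cluster}. They are within $10Kn_m$ of $\ell(i)$, so by assumption all other cops are initially at distance more than $10Kn_m$ from $\ell(i)$. The vertices $\ell(t')$ with $|t'-i|\le3n_m$, and the detour used below, are within $3Kn_m$ of $\ell(i)$. Hence the other cops remain at distance more than $d_m$ from all of these.

Since $i$ is $m$-safe, some cop of the cluster has an initial position $c$ with $d(c,\ell(i))>d_m$. If $|t'-i|\le3n_m$ and $t'$ is not clear, then $d(c,\ell(t'))\le2e_m$. Suppose that there were two such integers $t_1\le i\le t_2$. Straightness would give $t_2-t_1\le4Ke_m$, and hence
\[
d(c,\ell(i))\le2e_m+4Ke_m<d_m,
\]
a contradiction. So one of the intervals $[i,i+3n_m]$ and $[i-3n_m,i]$ consists of clear integers.

If it is the first one, the robber walks to $t+n_m$, and ends at some $i'\in[t+n_m,\,i+3n_m]$. Straightness with $R=5d_m$ gives $d(\ell(i'),\ell(t))>5d_m$. So no cop is within $d_m$ of $\ell(i')$ at the end of the walk, and $i'$ is $m$-safe.

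If it is the second one, the robber walks back to $t-n_m$, and ends at some $i_1\in[t-n_m-e_m,\,t-n_m]$. Let $i'=i_1+2n_m$. He now runs to $\ell(i')$ along a path of length at most $Kn_m$ that stays at distance at least $10d_m$ from $\ell(i_1+n_m)$. The latter vertex is within $e_m$ of $\ell(t)$. So this path is at all times at distance at least $8d_m-2e_m>d_m>n_0$ from the cops of the cluster. Thus he is not captured, and $i'$ is $m$-safe. Finally, $i+n_m/2\le i'\le i+2n_m$.
\end{proofofclaim}

By straightness, the $k+1$ vertices $\ell(0),\ell(n_k),\dots,\ell(kn_k)$ are pairwise at distance more than $5d_k$. The robber starts at one that is at distance more than $2d_k$ from all the cops. Its index is $k$-safe after the first move of the cops. He then applies Claim~\ref{cl:step} with $m=k$ forever, each time in the direction of the index 0. His index stays bounded and each application has bounded cost, so he survives. This contradicts Lemma~\ref{lem:game}.
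\end{proof}

\begin{corollary}\label{cor:finite}
If a line is $K$-straight on $[a,\infty)$ for some $K$ and $a$, then for every $K'$ it has only finitely many $K'$-detour scales. \qed
\end{corollary}

\subsection{Cut points}
Recall that an asymptotic cone of $G$ is an ultralimit of the pointed metric spaces $(G,d/n_i,x_i)$, where the scaling factors $n_i$ tend to infinity. It is a geodesic metric space.

\begin{proof}[Proof of Theorem~\ref{thm:cones}]
As $G$ is infinite, locally finite, and vertex-transitive, it contains a bi-infinite geodesic $\ell$. Consider a cone defined by an ultrafilter $\omega$ and scaling factors $n_i$, which we may take to be integers. By Corollary~\ref{cor:finite}, there are integers $K_i\to\infty$ such that, for $\omega$-almost every $i$, the integer $n_i$ is not a $K_i$-detour scale of $\ell$. Let $t_i$ witness this failure. By transitivity, we may take the vertices $\ell(t_i)$ as base points. Let $a$, $c$, and $b$ be the limits of $\ell(t_i-n_i)$, $\ell(t_i)$, and $\ell(t_i+n_i)$.

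Suppose that $c$ does not separate $a$ from $b$. Then some continuous path from $a$ to $b$ stays at distance at least $3\delta$ from $c$, for some $\delta>0$. Choose finitely many points along it, starting at $a$ and ending at $b$, with consecutive points at distance less than $\delta$. Represent these points by sequences of vertices, and join consecutive vertices by geodesics. For $\omega$-almost every $i$, we obtain a path of length $O(n_i)$ from $\ell(t_i-n_i)$ to $\ell(t_i+n_i)$, at distance at least $\delta n_i$ from $\ell(t_i)$. This contradicts the choice of $t_i$.
\end{proof}

\subsection{Periodic lines}
A line $\ell$ has \emph{period $q$} if some automorphism $h$ of $G$ satisfies $\ell(t+q)=h\ell(t)$ for all $t$. Along such a line, one detour produces detours everywhere.

\begin{lemma}\label{lem:far}
Let $\ell$ be a line of period $q$ that is $K$-straight on $[q,b]$. Let $\lambda\ge1$ be an integer, let $\gamma$ be a $\lambda$-quasi-geodesic from $\ell(t_0)$ to $\ell(t_1)$ with $t_0\le t_1$, and let
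\[
D=\max_{t_0\le t\le t_1}d(\ell(t),\gamma).
\]
If $8Kq\le D\le b/3$, then $4KD$ is a $16\lambda K^2$-detour scale of $\ell$.
\end{lemma}

\begin{proof}
Let $t$ attain the maximum, and let $n=4KD$. By straightness, $d(\ell(t\pm n),\ell(t))>3D$. We connect $\ell(t-n)$ to $\gamma$ as follows. If $t-n\ge t_0$, we use a shortest path. It has length at most $D$, so it stays at distance at least $2D$ from $\ell(t)$. Otherwise we follow $\ell$ from $t-n$ to $t_0$. Since $t-t_0\ge D$, straightness shows that this path stays at distance more than $D/(2K)$ from $\ell(t)$. We connect $\ell(t+n)$ to $\gamma$ in the same way.

Both connections have length at most $n$, so their ends on $\gamma$ are within $4n$ of each other. The subpath of $\gamma$ between these ends has length at most $5\lambda n$. We obtain a path of length at most $7\lambda n$ from $\ell(t-n)$ to $\ell(t+n)$, at distance at least $D/(2K)$ from $\ell(t)$.

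Now let $t'$ be any integer. Translate this path by a power of $h$ so that its central index is within $q$ of $t'$. Then adjust its two ends along $\ell$, by at most $q$ each. The result joins $\ell(t'-n)$ to $\ell(t'+n)$ and has length at most $8\lambda n$. Its distance from $\ell(t')$ is at least $D/(2K)-2q\ge n/(16K^2)$.
\end{proof}

\section{Elements of infinite order}\label{sec:morse}

In this section, a group $\Gamma$ acts uniformly properly on $G$. We write $V(r)$ for the function associated with the whole group $\Gamma$. Theorem~\ref{thm:morse} is the special case of Theorems~\ref{thm:undistorted} and~\ref{thm:morse2} in which $G$ is a Cayley graph of $\Gamma$.

\subsection{Distortion}

\begin{theorem}\label{thm:undistorted}
There is $\tau>0$ such that $d(x,g^nx)\ge\tau|n|$ for every element $g\in\Gamma$ of infinite order, every vertex $x$, and every $n\in\Z$.
\end{theorem}

We cannot apply Proposition~\ref{prop:pass} directly to an orbit of a distorted element, since such an orbit is not straight. Instead, we use Proposition~\ref{prop:count} to find a vertex whose orbit becomes denser only gradually, over a long range of scales. A power of $g$ then defines a line that is straight on this range, and each increase in density yields a detour scale.

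\begin{proof}
Recall that $C=1100k$. We fix the following constants, in this order:
\[
J=2k+1,\quad T=12C^J,\quad K=4T,\quad\Lambda=\Lambda(16K^2),\quad M=1000K^3\Lambda,
\]
\[
r_*=\max\bigl(\Lambda,\,M\,r_{\min}(M)\bigr),\qquad\theta_j=C^{J-j}\bigl(V(r_*)+1\bigr)\quad\text{for $0\le j\le J$.}
\]
None of them depends on $g$. Let $g\in\Gamma$ have infinite order. For a vertex $y$ and a real $r\ge0$, let
\[
N_y(r)=\{u\in\Z: d(y,g^uy)\le r\}\qquad\text{and}\qquad v_y(r)=|N_y(r)|.
\]
So $v_y$ now refers to the amenable group $\langle g\rangle$. The sets $N_y(r)$ are finite and symmetric, and they satisfy
\[
N_y(r)+N_y(r')\subseteq N_y(r+r')\qquad\text{and}\qquad N_y(r)\subseteq N_{y'}\bigl(r+2d(y,y')\bigr).
\]
A pair $(y,r)$, where $r$ is a positive integer, is \emph{$\theta$-dense} if $v_y(r)\ge\theta r$.

It suffices to prove that no pair is $\theta_0$-dense. Indeed, by subadditivity the limit $\alpha=\lim_n d(x,g^nx)/n$ exists and equals $\inf_{n\ge1}d(x,g^nx)/n$. The interval $[-n,n]$ is contained in $N_x(r)$ for some positive integer $r=\alpha n+o(n)$. If no pair is $\theta_0$-dense, then $2n+1<\theta_0r$. Hence $\alpha\ge2/\theta_0$, and we can take $\tau=2/\theta_0$.

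Assume therefore, for a contradiction, that some pair is $\theta_0$-dense.

\begin{claim}\label{cl:descent}
There are a vertex $y$ and integers $r_0,\dots,r_J>r_*$, with $r_{j+1}\le r_j/M$ for $j<J$, such that $(y,r_J)$ is $\theta_J$-dense and, for every $j\in\{0,\dots,J\}$,
\begin{align}
v_y(r)&<\theta_jr\quad\text{whenever $1\le r\le r_j/2$,}\label{eq:upper}\\
v_y(7r_j)&\ge\theta_jr_j.\label{eq:lower}
\end{align}
\end{claim}

\begin{proofofclaim}
Call a $\theta$-dense pair $(y,r)$ \emph{$\theta$-minimal} if there is no $\theta$-dense pair $(y',r')$ with $r'\le r/2$ and $d(y,y')\le4r$. Start from any $\theta$-dense pair $(y,r)$ and make such replacements as long as possible. We reach a $\theta$-minimal pair $(y',r')$ with $r'\le r$ and $d(y,y')\le8r$. Note also that every $\theta_J$-dense pair $(y,r)$ has $r>r_*$, because $V(r)\ge\theta_J>V(r_*)$.

Let $(y_0,r_0)$ be $\theta_0$-minimal. Suppose that a $\theta_j$-minimal pair $(y_j,r_j)$ has been chosen, with $j<J$. We apply Proposition~\ref{prop:count} to $\langle g\rangle$, with $x=y_j$ and $r=r_j/M$. It gives a vertex $y'$ within $r_j$ of $y_j$ such that
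\[
v_{y'}(r_j/M)\ge\frac{\theta_jr_j}{CM}=\theta_{j+1}\frac{r_j}{M}.
\]
So $(y',\lfloor r_j/M\rfloor)$ is $\theta_{j+1}$-dense. Hence there is a $\theta_{j+1}$-minimal pair $(y_{j+1},r_{j+1})$ with $r_{j+1}\le r_j/M$ and $d(y_j,y_{j+1})\le r_j+8r_j/M\le2r_j$.

Let $y=y_J$. Then $d(y_j,y)\le3r_j$ for every $j$. Inequality \eqref{eq:upper} follows from the minimality of $(y_j,r_j)$, and \eqref{eq:lower} follows from the inclusion $N_{y_j}(r_j)\subseteq N_y(7r_j)$.
\end{proofofclaim}

Let $q=r_J$, $p=\max N_y(q)$, and $h=g^p$. We have $p\ge1$, since $v_y(q)\ge\theta_Jq>1$. As $d(y,hy)\le q$, there is a line $\ell$ with $\ell(0)=y$ and $\ell(t+q)=h\ell(t)$ for all $t$. Set $b=r_0/(3K)$.

\begin{claim}\label{cl:straight}
The line $\ell$ is $K$-straight on $[q,b]$.
\end{claim}

\begin{proofofclaim}
We first show that if $q\le R\le r_0/(4T)$ and $d(y,h^iy)\le R$, then $|i|q\le TR$. Suppose instead that $iq>TR$, and let $\beta=\lfloor TR/q\rfloor$. Then $TR/(2q)\le\beta\le i$. The $T\beta$ integers $ai+a'$, with $0\le a<T$ and $0\le a'<\beta$, are distinct. For each of them and each $u\in N_y(q)$, we have
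\[
p(ai+a')+u\in N_y(aR+a'q+q)\subseteq N_y(2TR).
\]
Since $N_y(q)\subseteq[-p,p]$, each integer arises at most three times in this way. Therefore
\[
v_y(2TR)\ge\frac{T\beta\,v_y(q)}{3}\ge\frac{T^2R\,\theta_J}{6}=2TR\,\theta_0.
\]
This contradicts \eqref{eq:upper} with $j=0$.

Now let $q\le R\le b$ and $d(\ell(t),\ell(t'))\le R$. Rounding $t$ and $t'$ down to multiples of $q$ gives two points of the orbit $\langle h\rangle y$ at distance at most $3R\le r_0/(4T)$. By the first paragraph, $|t-t'|\le3TR+q\le KR$.
\end{proofofclaim}

\begin{claim}\label{cl:window}
For every $j\in\{1,\dots,J-2\}$, the line $\ell$ has a $16K^2$-detour scale in the interval $[r_{j+1}/13,\;56K^2r_j]$.
\end{claim}

\begin{proofofclaim}
Let $s=\lfloor r_{j+1}/12\rfloor$ and $R=7r_j$. The choice of $M$ ensures that
\[
8Kq\le r_{j+1}/13\le s\le R\qquad\text{and}\qquad6KR\le b.
\]

Suppose first that for some $u\in N_y(R)$, the number $D=\min_{i\in\Z}d(y,g^{u+pi}y)$ is larger than $s$. Note that $D\le R$. Let $u'=u+pi$ attain this minimum, and consider the line $\ell'=g^{u'}\ell$. As $g$ commutes with $h$, for all $t$ and $t'$ we have
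\[
d(\ell(t),\ell'(t))\le D+2q\le2D\qquad\text{and}\qquad d(\ell(t),\ell'(t'))\ge D-2q\ge D/2.
\]
Let $n=4KD$. For any $t$, go from $\ell(t-n)$ to $\ell'(t-n)$ along a geodesic, follow $\ell'$ to $\ell'(t+n)$, and return to $\ell(t+n)$ along a geodesic. This path has length at most $3n$. By straightness $d(\ell(t\pm n),\ell(t))>3D$, so the path stays at distance at least $D/2$ from $\ell(t)$. Thus $n$ is a $16K^2$-detour scale, and it lies in the required interval.

We may now assume that for every $u\in N_y(R)$, there is $i\in\Z$ with $d(g^uy,h^iy)\le s$. Let $i^*$ be the largest integer such that $d(y,h^{i^*}y)\le2R$, and let $\gamma$ be a geodesic from $y$ to $h^{i^*}y$. By straightness $i^*q\le2KR$. Hence
\[
D'=\max_{0\le t\le i^*q}d(\ell(t),\gamma)\le2KR.
\]
If $D'>s$, then Lemma~\ref{lem:far} with $\lambda=1$ shows that $4KD'$ is a detour scale as required.

It remains to rule out the case $D'\le s$. Let $u\in N_y(R)$, and choose $i$ with $d(g^uy,h^iy)\le s$. Then $d(y,h^iy)\le2R$, so $|i|\le i^*$. Hence $h^iy$ is within $s$ of the path $P$ formed by $h^{-i^*}\gamma$ and $\gamma$, which has length at most $4R$. Choose at most $5R/s$ vertices of $P$ such that every vertex of $P$ is within $s$ of one of them. Every point $g^uy$ with $u\in N_y(R)$ is within $3s$ of a chosen vertex. Since $6s\le r_{j+1}/2$, inequalities \eqref{eq:ball} and \eqref{eq:upper} give
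\[
v_y(R)\le\frac{5R}{s}\,v_y(6s)<30R\,\theta_{j+1}=\frac{210}{C}\,\theta_jr_j<\theta_jr_j.
\]
This contradicts \eqref{eq:lower}.
\end{proofofclaim}

Let $n_0=q$. For $1\le m\le k$, let $n_m$ be the detour scale given by Claim~\ref{cl:window} for $j=J-2m$. With this value of $j$, we have $n_{m-1}\le56K^2r_{j+2}$ and $n_m\ge r_{j+1}/13$. Therefore
\[
\frac{n_m}{n_{m-1}}\ge\frac{M}{728K^2}\ge\Lambda.
\]
Moreover, $n_0>r_*\ge\Lambda$ and $n_k\le56K^2r_1\le b$. So $\ell$ is $16K^2$-straight on $[n_0,n_k]$, and $n_1,\dots,n_k$ are $16K^2$-detour scales of $\ell$. This contradicts Proposition~\ref{prop:pass}.
\end{proof}

\subsection{The Morse property}

\begin{theorem}\label{thm:morse2}
Every element of infinite order of $\Gamma$ is Morse.
\end{theorem}

\begin{proof}
Let $g$ have infinite order, let $x$ be a vertex, and let $q=d(x,gx)\ge1$. Choose a line $\ell$ with $\ell(0)=x$ and $\ell(t+q)=g\ell(t)$ for all $t$. By Theorem~\ref{thm:undistorted}, $g$ is undistorted, so $\ell$ is $K$-straight on $[q,\infty)$ for some integer $K$.

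Fix an integer $\lambda\ge1$. By Corollary~\ref{cor:finite}, $\ell$ has only finitely many $16\lambda K^2$-detour scales. Lemma~\ref{lem:far} then gives a constant $D$ such that, for every $\lambda$-quasi-geodesic $\gamma$ from $\ell(t_0)$ to $\ell(t_1)$, each vertex $\ell(t)$ with $t_0\le t\le t_1$ is within $D$ of $\gamma$.

For each such $t$, choose a vertex $z_t$ of $\gamma$ within $D$ of $\ell(t)$, taking $z_{t_0}$ and $z_{t_1}$ to be the ends of $\gamma$. The subpaths of $\gamma$ between $z_t$ and $z_{t+1}$ cover $\gamma$, and each has length at most $\lambda(2D+1)+\lambda$. So $\gamma$ stays within a bounded distance of $\ell$, and hence of the orbit $\langle g\rangle x$.
\end{proof}

\section{Consequences and questions}\label{sec:conclusion}

\subsection{The dichotomy}
The \emph{commensurator} of $\langle g\rangle$ in $\Gamma$ consists of the elements $a$ such that $a\langle g\rangle a^{-1}\cap\langle g\rangle$ is infinite. If $g$ is a Morse element of a finitely generated group, then $\langle g\rangle$ has finite index in its commensurator (see Tran \cite{Tra19}).

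\begin{proof}[Proof of Theorem~\ref{thm:amenable}]
Let $A$ be an amenable subgroup of $\Gamma$. By Theorem~\ref{thm:fgamenable}, its finitely generated subgroups are virtually cyclic. If $A$ is a torsion group, they are finite, so $A$ is locally finite. Otherwise let $g\in A$ have infinite order. For every $a\in A$, the group $\langle a,g\rangle$ is virtually cyclic, so $a$ lies in the commensurator of $\langle g\rangle$. By Theorem~\ref{thm:morse}, $g$ is Morse. Hence $\langle g\rangle$ has finite index in $A$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
Assume that $\sco(\Gamma)<\infty$. The group $BS(m,n)$ is not virtually cyclic, and it commensurates its infinite cyclic subgroup $\langle a\rangle$. By Theorem~\ref{thm:morse}, it therefore cannot be a subgroup of $\Gamma$. This proves the first statement. Since hyperbolic groups have strong cop number 1, it also proves (3).

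If $\Gamma$ is amenable, then it is virtually cyclic by Theorem~\ref{thm:fgamenable}. Suppose now that $\Gamma$ satisfies a non-trivial law. Dru\c{t}u and Sapir \cite[Section 6]{DS05} proved that the asymptotic cones of such a group have no cut points, unless the group is virtually cyclic. So $\Gamma$ is again virtually cyclic, by Theorem~\ref{thm:cones}. In both cases $\sco(\Gamma)=1$.
\end{proof}

\subsection{The divergence game}
In the strong divergence game of \cite{EGG26}, the robber must remain in a bounded set forever. Its cop number is denoted by $\sdi$, and it is asked in \cite{EGG26} whether $\sdi(\Gamma)=\sco(\Gamma)$ for every group $\Gamma$. Lemma~\ref{lem:game} holds under the weaker assumption that $\sdi(G)\le k$, and $\sdi$ is invariant under quasi-isometry \cite{EGG26}. So all our results remain true with $\sdi$ in place of $\sco$. In particular, the two numbers agree for the groups of Corollary~\ref{cor:dichotomy} and for the graphs of Theorem~\ref{thm:transitive}.

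\subsection{Remaining cases}
The conclusions of Theorems~\ref{thm:amenable}, \ref{thm:morse}, and~\ref{thm:cones} do not characterize hyperbolicity. They hold in every finitely generated subgroup of a hyperbolic group, including the finitely presented non-hyperbolic subgroup constructed by Brady \cite{Bra99}. Our methods therefore leave the following case of Question~\ref{q:main} unanswered.

\begin{question}
Is every finitely presented group with finite strong cop number hyperbolic?
\end{question}

A counterexample could have no Baumslag--Solitar subgroup, and all its elements of infinite order would be Morse. For torsion groups Theorem~\ref{thm:morse} says nothing, but it suggests the following strengthening of Theorem~\ref{thm:cones}.

\begin{question}
Does every infinite finitely generated group with finite strong cop number contain a bi-infinite Morse geodesic?
\end{question}

\end{document}
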